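# A short proof of the curvature estimate for the $n-2$ Hessian equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Ren and Wang's global curvature estimate for closed $(n-2)$-convex hypersurfaces with $\sigma_{n-2}(\kappa)=\psi(X,\nu)$. The third-order terms are controlled by one explicit inequality, valid on the whole Gårding cone. Its proof has no case distinctions and rests on an identity between $2\times2$ matrices.

## 1. Introduction

Let $\sigma_k$ be the $k$-th elementary symmetric polynomial, with $\sigma_0=1$. Let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$, with $\Gamma_0$ the whole space. A closed hypersurface $M\subset\mathbb R^{n+1}$ has position vector $X$, outer unit normal $\nu$ and principal curvatures $\kappa_1\ge\dots\ge\kappa_n$. It is *$k$-convex* if $\kappa\in\Gamma_k$ everywhere. As usual for a priori estimates, $M$ is of class $C^4$.

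**Theorem 1** (Ren–Wang [10]). *Let $n\ge3$ and $k=n-2$. Let $M\subset\mathbb R^{n+1}$ be a closed $k$-convex hypersurface satisfying*
$$\sigma_k(\kappa)=\psi(X,\nu),$$
*where $\psi$ is a positive $C^2$ function on a neighbourhood of the unit normal bundle of $M$ in $\mathbb R^{n+1}\times\mathbb S^n$. Then $|\kappa_i|\le C$ on $M$, where $C$ depends only on $n$, $\|M\|_{C^1}$, $\inf\psi$ and $\|\psi\|_{C^2}$.*

The $C^1$ data of $M$ enter only through a number $R$ for which some ambient vector field $V$ satisfies
$$|X|+|V|+|DV|+|D^2V|\le R,\qquad u:=\langle V,\nu\rangle\ge 1/R\qquad\text{on }M.\tag{1}$$
The proof in [10] takes $M$ star-shaped, with support function bounded below. This is the case $V=X$.

We do not need star-shapedness. Suppose that $M$ lies in a fixed ball and that, in balls of a fixed radius, the region it encloses is the subgraph of a function with bounded gradient. Patching the graph directions with a partition of unity then gives (1).

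### Previous work

Guan, Li and Li [5] asked whether this estimate holds for general $k$. Guan, Ren and Wang [6] proved it for convex hypersurfaces and for $k=2$, and Spruck and Xiao [11] simplified the latter case. Ren and Wang proved it for $k=n-1$, and Lu and Tsai [8] simplified that proof. The proof for $k=n-2$ in [10] treats $n\ge5$, by a long analysis of four quadratic forms in five cases.

Two later proofs cover wider ranges of $k$. Both split the cone into two regions according to the size of $\kappa_1\partial_1\sigma_k/\sigma_k$.

* Yan [13] treats $n/2\le k<n$. One region uses the inverse of $D^2\sigma_k$ and a compactness argument. The other uses Gårding-root coordinates and the concavity of partial sums of inverse roots.
* Yang [14] treats $3\le k<n<2k$. In one region, a fractional-linear change of variables produces a new hyperbolic polynomial, whose logarithmic concavity is then used. The other region relies on a separate concavity inequality of Zhang [15].

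### What is new

For $\kappa\in\Gamma_k$ write
$$\sigma=\sigma_k(\kappa),\qquad F_i=\partial_i\sigma_k(\kappa),\qquad F_{ij}=\partial_i\partial_j\sigma_k(\kappa),$$
so that $F_{ii}=0$. For $k=n-2$, the following inequality replaces all of the algebra just described.

**Proposition 2.** *Let $k=n-2\ge2$, let $\kappa\in\Gamma_k$ with $\kappa_1\ge\dots\ge\kappa_n$, and let $T>\kappa_1$. Then for every $\xi\in\mathbb R^n$,*
$$\mathcal Q(\xi):=-\sum_{i,j}F_{ij}\xi_i\xi_j+\frac1\sigma\Big(\sum_iF_i\xi_i\Big)^2+2\sum_{i>1}\frac{F_i\,\xi_i^2}{T-\kappa_i}\ \ge\ \frac{F_1\,\xi_1^2}{T+\sigma^{1/k}}.$$

The constants are explicit, and there is no largeness, smallness or multiplicity hypothesis. We deduce the proposition from a two-point form of the concavity of $\sigma_k/\sigma_{k-1}$ (Lemma 3). The choice of the second point, in (7), removes the need to split the cone. The argument uses $k=n-2$, and we do not claim the wider ranges of [13, 14].

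Several ingredients are borrowed. The recursion in Lemma 3 is that of Marcus and Lopes [9], used on Gårding cones by Huisken and Sinestrari [7]. The parabolas in its proof are the 2-jets of fractional-linear curves, which Yang [14] uses to generate the diagonal terms of $\mathcal Q$. Section 4 follows the usual maximum-principle scheme [6, 8], with a test vector field in the manner of Andrews [1].

### Standard facts

Write $(\lambda|i)$ for $\lambda$ with its $i$-th entry deleted. Apart from the structure equations of a hypersurface, we quote only the following classical facts [2, 4, 12].

* **(A)** $\Gamma_k$ is an open convex cone, preserved by increasing any entry. The function $\sigma_k^{1/k}$, and hence $\log\sigma_k$, is concave on it.
* **(B)** If $\lambda\in\Gamma_k$, then $(\lambda|i)\in\Gamma_{k-1}$ for every $i$, and $\lambda$ has at least $k$ positive entries.

## 2. A two-point inequality for $\sigma_k/\sigma_{k-1}$

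Put $q_k=\sigma_k/\sigma_{k-1}$ on $\Gamma_{k-1}$.

**Lemma 3.** *Let $1\le k\le m$, let $x\in\Gamma_{k-1}\subset\mathbb R^m$, and let $y\in\mathbb R^m$ satisfy $y_i>x_i$ for all $i$. For $\eta\in\mathbb R^m$ set*
$$P=-D^2q_k(x)[\eta,\eta]+2\sum_i\frac{\partial_iq_k(x)\,\eta_i^2}{y_i-x_i},\qquad \Delta=q_k(y)-q_k(x).$$
*Then $P\ge0$, $\Delta\ge0$ and $(Dq_k(x)\cdot\eta)^2\le \frac12P\Delta$.*

*Proof.* Let $f$ be a smooth function on $\Gamma_{k-1}$. Write $f$ for $f(x)$ and $\bar f$ for $f(y)$. Let primes denote derivatives at $s=0$ along the parabola
$$x_i(s)=x_i+s\eta_i-\frac{s^2\eta_i^2}{y_i-x_i}.$$
Call $f$ *good* if the matrix
$$[f]=\begin{pmatrix}-\frac12f''&f'\\ f'&\bar f-f\end{pmatrix}$$
is positive semidefinite. Since $P=-q_k''$, the lemma says that $q_k$ is good.

Each coordinate function is good, because its matrix has nonnegative diagonal and zero determinant. Positive linear combinations of good functions are good.

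**Claim.** *If $f,g$ are good and $f+g>0$, then $\phi=fg/(f+g)$ is good.*

Put $a=g/(f+g)$ and $b=f/(f+g)$. Then $a+b=1$ and $af=bg=\phi$, so for every real $t$
$$(a+t)^2f+(b-t)^2g=\phi+(f+g)t^2.\tag{2}$$
Differentiating $af=bg$ and $\phi=a^2f+b^2g$ along the parabola gives, for all small $s$,
$$af'-bg'=-(f+g)a',\qquad \phi'=a^2f'+b^2g'.$$
Consequently
$$\begin{aligned}
-\tfrac12\phi''&=a^2(-\tfrac12f'')+b^2(-\tfrac12g'')+(f+g)(a')^2,\\
\phi'&=a\bar a f'+b\bar b g'+(f+g)\,a'(\bar a-a),\\
\bar\phi-\phi&=\bar a^2(\bar f-f)+\bar b^2(\bar g-g)+(f+g)(\bar a-a)^2.
\end{aligned}$$
The first line comes from differentiating $\phi'$. The second uses $\bar b-b=-(\bar a-a)$. The third is $\bar\phi=\bar a^2\bar f+\bar b^2\bar g$ minus (2) with $t=\bar a-a$.

With $A=\operatorname{diag}(a,\bar a)$, $B=\operatorname{diag}(b,\bar b)$ and $v=(a',\bar a-a)^{\mathsf T}$, the three lines read
$$[\phi]=A[f]A+B[g]B+(f+g)\,vv^{\mathsf T}.$$
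This proves the claim.

Now use induction on $k$. The function $q_1=\sum_i x_i$ is good. For $k\ge2$, (B) gives
$$x_i+q_{k-1}(x|i)=\frac{\sigma_{k-1}(x)}{\sigma_{k-2}(x|i)}>0\qquad\text{on }\Gamma_{k-1}.$$
Euler's identity $k\sigma_k=\sum_ix_i\sigma_{k-1}(x|i)$ therefore becomes
$$k\,q_k(x)=\sum_i\frac{x_i\,q_{k-1}(x|i)}{x_i+q_{k-1}(x|i)}.$$
Each summand is good, by the induction hypothesis and the claim. $\square$

In particular, by $\Delta\ge0$ and continuity, $q_k$ is nondecreasing in each variable on $\Gamma_{k-1}$.

## 3. Proof of Proposition 2

We first record three familiar inequalities. By (B), $F_i>0$ and $F_{ij}>0$ for $i\ne j$. Since $F_j-F_i=(\kappa_i-\kappa_j)F_{ij}$, we have $F_1\le\dots\le F_n$ and
$$(T-\kappa_i)F_{1i}>F_i-F_1\qquad(i>1).\tag{3}$$

Next, the concave, 1-homogeneous function $\sigma_k^{1/k}$ lies below its tangent plane at $\kappa$. Evaluating at $(1,\dots,1,0,0)\in\Gamma_k$ gives $1\le\frac1k\sigma^{1/k-1}(F_1+\dots+F_k)$. Hence
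$$\sigma/F_k\le\sigma^{1/k}.\tag{4}$$

Finally, in $n-1=k+1$ variables we have $q_k(1,\dots,1)=2/k\le1$. Monotonicity gives $0<\sigma/F_i=\kappa_i+q_k(\kappa|i)\le\kappa_i+\kappa_1$. Thus, for use in Section 4,
$$\kappa_i>-\kappa_1,\qquad F_1\kappa_1\ge\sigma/2.\tag{5}$$

**Step 1: factor $\sigma_k$.** Put $x=(\kappa_2,\dots,\kappa_n)$, $\eta=(\xi_2,\dots,\xi_n)$ and $q=q_k$. Derivatives of $q$ are taken at $x\in\Gamma_{k-1}$. As functions of $\kappa$,
$$\sigma=F_1\,r,\qquad F_1=\sigma_{k-1}(x),\qquad r=\kappa_1+q(x)>0.$$
The first two terms of $\mathcal Q$ equal $-\sigma D^2\log\sigma_k[\xi,\xi]$. Since $\log F_1$ is concave, they are at least $-\sigma D^2\log r[\xi,\xi]$. Therefore
$$\frac{\mathcal Q(\xi)}{F_1}\ge\frac{(\xi_1+Dq\cdot\eta)^2}{r}-D^2q[\eta,\eta]+2\sum_{i>1}\frac{F_i\,\xi_i^2}{F_1(T-\kappa_i)}.\tag{6}$$

**Step 2: choose the second point.** Define
$$y_i=T-r+\frac{\sigma}{F_i}\qquad(2\le i\le n).\tag{7}$$
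Differentiating $\sigma=F_1r$ gives $F_1\partial_iq=F_i-rF_{1i}$. By monotonicity and (3),
$$0\le(T-\kappa_i)F_1\,\partial_iq<(T-\kappa_i)F_i-r(F_i-F_1)=(y_i-\kappa_i)F_i.$$
So $y_i>\kappa_i$, and
$$\frac{F_i}{F_1(T-\kappa_i)}\ge\frac{\partial_iq}{y_i-\kappa_i}.$$
Let $P$ and $\Delta$ be as in Lemma 3 for these $x,y,\eta$. Then (6) gives
$$\frac{\mathcal Q(\xi)}{F_1}\ge\frac{(\xi_1+Dq\cdot\eta)^2}{r}+P.$$
The lemma gives $|\xi_1|\le|\xi_1+Dq\cdot\eta|+\sqrt{P\Delta/2}$. By Cauchy–Schwarz,
$$\xi_1^2\le\Big(r+\frac\Delta2\Big)\frac{\mathcal Q(\xi)}{F_1}.\tag{8}$$

**Step 3: bound $\Delta$.** We have $y_2\ge\dots\ge y_n$, and $y_k>\kappa_k>0$ by (B). Put $z_i=\max(y_i,y_k)$ and $\mu_i=1/z_i>0$ for $2\le i\le n$. Since $k=n-2$, the three numbers $\mu_{n-2},\mu_{n-1},\mu_n$ all equal $1/y_k$. Hence
$$2\sigma_2(\mu)=\sum_i\mu_i\,\sigma_1(\mu|i)\ge\frac{2}{y_k}\,\sigma_1(\mu).$$
As $z$ has $k+1$ entries,
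$$q(y)\le q(z)=\frac{\sigma_1(\mu)}{\sigma_2(\mu)}\le y_k.$$
Using $q(x)=r-\kappa_1$, (7) and (4), we obtain
$$r+\frac\Delta2\le r+\frac{y_k-r+\kappa_1}{2}=\frac12\Big(T+\kappa_1+\frac\sigma{F_k}\Big)\le T+\sigma^{1/k}.$$
Together with (8), this proves the proposition. $\square$

## 4. Proof of Theorem 1

All constants, including those in $O(\cdot)$, depend only on $n$, $R$, $\inf\psi$ and $\|\psi\|_{C^2}$. Since $\sigma_1(\kappa)>0$, we have $|\kappa_i|\le(n-1)\kappa_1$. It therefore suffices to bound $\kappa_1$.

We compute at a point $p$ with $\kappa_1(p)\ge1$. Choose an orthonormal basis $e_i$ at $p$ in which the second fundamental form is $h_{ij}=\kappa_i\delta_{ij}$. Further subscripts on $h$, and subscripts on $X,\nu,u,w,\varphi,f$, denote covariant derivatives. The tensor $h_{ijl}$ is symmetric, and
$$X_{ii}=-\kappa_i\nu,\qquad \nu_i=\kappa_ie_i,\qquad \nu_{ii}=\sum_lh_{iil}e_l-\kappa_i^2\nu,$$
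$$h_{11ii}=h_{ii11}+\kappa_1^2\kappa_i-\kappa_1\kappa_i^2.$$

Put $\beta_l=d_\nu\psi(e_l)$. Differentiating the equation once and twice gives
$$\sum_iF_ih_{iil}=\kappa_l\beta_l+O(1),\tag{9}$$
$$\sum_iF_ih_{ii11}+\sum_{i,j}F_{ij}\big(h_{ii1}h_{jj1}-h_{ij1}^2\big)=\sum_l\beta_lh_{11l}+O(\kappa_1^2).\tag{10}$$
Define
$$Lf=\sum_iF_if_{ii}-\sum_i\beta_if_i,\qquad S=\sum_iF_i\kappa_i^2,\qquad G=S+\sum_iF_i.$$
Then $Lf\le0$ if $f$ has a local maximum at $p$. Also $\sum_iF_i\kappa_i=k\sigma$, and $\sum_iF_i$ has a positive lower bound. This bound follows from (4) if $n\ge4$, and from $F_i=1$ if $n=3$.

### The barrier

By (1) and the structure equations,
$$u_i=\kappa_i\langle V,e_i\rangle+O(1),\qquad u_{ii}=\sum_lh_{iil}\langle V,e_l\rangle-u\kappa_i^2+O(1+|\kappa_i|).$$
By (9), the terms $\kappa_l\beta_l\langle V,e_l\rangle$ cancel in $Lu$, and
$$Lu\le-uS+C\sum_iF_i(1+|\kappa_i|).\tag{11}$$
Young's inequality then gives
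$$L(-2\log u)\ge-\frac{2Lu}{u}\ge S-C_1\sum_iF_i.$$
Also $L|X|^2\ge2\sum_iF_i-C$. So the bounded function $\varphi=-2\log u+\frac12(C_1+1)|X|^2$, whose definition does not depend on $p$, satisfies
$$L\varphi\ge G-C,\qquad\sum_iF_i\varphi_i^2\le CG.\tag{12}$$

### A smooth substitute for $\kappa_1$

Set $T=\kappa_1(p)+1$. The first derivatives of a unit vector field at a point can be prescribed freely, provided they are orthogonal to the field. Choose a unit tangent field $Y$ near $p$ such that, at $p$,
$$Y=e_1,\qquad\nabla_iY=\sum_{j>1}\tau_{ij}e_j,\qquad\tau_{ij}=\frac{h_{1ij}}{T-\kappa_j}.$$
The $C^2$ function $w=h(Y,Y)$ satisfies $w\le\kappa_1$, with equality at $p$. This holds whatever the multiplicity of $\kappa_1$.

At $p$ we have $w_i=h_{11i}$. Using $\langle\nabla_i\nabla_iY,Y\rangle=-|\nabla_iY|^2$, we also have
$$w_{ii}=h_{11ii}+\sum_{j>1}\Big(4\tau_{ij}h_{1ij}-2(\kappa_1-\kappa_j)\tau_{ij}^2\Big)\ge h_{11ii}+2\sum_{j>1}\frac{h_{1ij}^2}{T-\kappa_j}.$$
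The commutation formula and (10) now give
$$Lw\ge\Theta-\kappa_1S-C\kappa_1^2,\tag{13}$$
where
$$\Theta=\sum_{i,j}F_{ij}\big(h_{ij1}^2-h_{ii1}h_{jj1}\big)+2\sum_i\sum_{j>1}\frac{F_i\,h_{1ij}^2}{T-\kappa_j}.$$

### Conclusion for $n\ge4$

Put $\xi_i=h_{ii1}$, so that $\xi_1=w_1$. In $\Theta$, discard the nonnegative terms containing $h_{1ij}^2$ with $1,i,j$ distinct. This leaves
$$\Theta\ge\mathcal Q(\xi)-\frac1\sigma\Big(\sum_iF_i\xi_i\Big)^2+2\sum_{j>1}\Big(F_{1j}+\frac{F_1}{T-\kappa_j}\Big)w_j^2.$$
The middle term is $O(\kappa_1^2)$ by (9). By (3) and (5), the coefficient of $w_j^2$ is at least $2F_j/(T-\kappa_j)\ge F_j/T$. Proposition 2 therefore yields
$$\Theta\ge\frac{1}{\kappa_1+1+\sigma^{1/k}}\sum_iF_iw_i^2-C\kappa_1^2.$$
Since $L\log w=Lw/\kappa_1-\sum_iF_i(w_i/\kappa_1)^2$ and $\sigma$ is bounded, (13) gives
$$L\log w\ge-\frac{C}{\kappa_1}\sum_iF_i\Big(\frac{w_i}{\kappa_1}\Big)^2-S-C\kappa_1.\tag{14}$$

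Let $N\ge2$, and let $p$ be a maximum point of $\log\kappa_1+N\varphi$ on $M$. Suppose $\kappa_1(p)\ge1$. Then $\log w+N\varphi$ has a local maximum at $p$, so $w_i/\kappa_1=-N\varphi_i$ there. By (12) and (14),
$$0\ge L(\log w+N\varphi)\ge\Big(N-1-\frac{C_2N^2}{\kappa_1}\Big)G-C_2\kappa_1-C_2N,$$
where $C_2\ge1$ is independent of $N$.

By (5), $G\ge F_1\kappa_1^2\ge c\kappa_1$ with $c=\frac12\inf\psi$. Fix $N=2+(C_2+1)/c$. If $\kappa_1(p)>C_2N^2$, then
$$0\ge(N-2)c\kappa_1-C_2\kappa_1-C_2N=\kappa_1-C_2N>0,$$
a contradiction. Hence $\kappa_1(p)\le C_2N^2$. Since $\varphi$ is bounded, $\kappa_1\le C$ on $M$.

### Conclusion for $n=3$

This is the classical mean curvature case, which we include for completeness. Here $F_i=1$ and $F_{ij}=0$, so $\Theta\ge0$ and $S\ge\kappa_1^2$.

Let $\varepsilon=1/(2R)$, and let $\kappa_1/(u-\varepsilon)$ attain its maximum $\Lambda$ at $p$. We may assume $\kappa_1(p)\ge1$. The function $w-\Lambda u$ has a local maximum at $p$. At that point $\Lambda u-\kappa_1=\Lambda\varepsilon$ and $\kappa_1\le R\Lambda$. By (11) and (13),
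$$0\ge Lw-\Lambda Lu\ge\Lambda\varepsilon S-C\kappa_1^2-C\Lambda\kappa_1\ge\Lambda\kappa_1(\varepsilon\kappa_1-C').$$
So $\kappa_1(p)$ is bounded, and hence so are $\Lambda$ and $\max_M\kappa_1$. This completes the proof of Theorem 1. $\square$

The shift $T=\kappa_1+1$ is what lets us dispense with the lemma on multiple eigenvalues from [3], which is used in [13, 14].
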